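\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\rD}{\mathrm D}
\newcommand{\ii}{\mathrm i}
\newcommand{\Li}[1]{(\mathrm L_{#1})}
\newcommand{\PP}{\mathbb P}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
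\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}

\title{Stability conditions as iterated tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Feyzbakhsh identified Li's large volume stability conditions on a smooth threefold with the double tilt of Bayer--Macr\`i--Toda. We extend this to projective schemes of any dimension $d$: the heart is obtained from coherent sheaves by $d-1$ tilts at explicit weak stability conditions. On $\PP^n$ this holds at every volume, and on a threefold it holds at all rational parameters for which Li's heart restricts. More generally, a geometric stability condition with discrete central charge that satisfies the Li condition is an iterated tilt, and is determined by its central charge. We deduce weak BMT inequalities for all higher Chern characters.
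\end{abstract}

\maketitle

\section{Introduction}

Starting from Yucheng Liu's stability conditions on powers of an elliptic curve \cite{Liu21}, Chunyi Li \cite{Li26} constructed Bridgeland stability conditions $\sigma^{\PP^n}_{a,b}=(\cA^{\PP^n}_{a,b},Z^{\PP^n}_{a,b})$ on $\PP^n$ with
\[
Z^{\PP^n}_{a,b}(E)=-\int_{\PP^n}e^{-(b+\ii a)H}\ch(E),
\]
where $H$ is the hyperplane class. The family was extended to all $(a,b)\in\RR_{>0}\times\RR$ in \cite{LLL+}. For a closed subscheme $\iota\colon X\hookrightarrow\PP^n$ of dimension $d\geq1$ and for large $a$, the category
\[
\cA^X_{a,b}=\{E\in\Db(X):\iota_*E\in\cA^{\PP^n}_{a,b}\}
\]
is the heart of a stability condition with central charge $Z^X_{a,b}=Z^{\PP^n}_{a,b}\circ\iota_*$. For smooth $X$, Cheng and Feyzbakhsh \cite{CF26} showed that $a\geq\frac n\pi m(\iota)$ is large enough. Here $m(\iota)$ measures the degrees of the syzygies of $X$; see Definition~\ref{def:m}. Their main result \cite[Theorem~1.2]{CF26} says that $\cA^X_{a,b}$ is the double tilt of \cite{BMT14} when $X$ is a smooth threefold, $(a,b)$ is rational and $a>\frac n2m(\iota)$.

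Our first theorem describes the heart in every dimension. Put
\[
e_i(E)=H^{d-i}\ch^{bH}_{n-d+i}(\iota_*E),\qquad \ch^{bH}=e^{-bH}\ch .
\]
This is zero for $i<0$. For smooth $X$ it equals $H^{d-i}\widetilde{\ch}{}^{bH}_i(E)$, where $\widetilde{\ch}{}^{bH}=\td(N_{X/\PP^n})^{-1}\ch^{bH}$. Define
\begin{equation}\label{eq:gk}
g_k=e_k-\frac{a^2}{3!}e_{k-2}+\frac{a^4}{5!}e_{k-4}-\cdots,
\qquad
\cZ^{(k)}=-g_k+\ii g_{k-1}.
\end{equation}
Then $\Im Z^X_{a,b}=a\,g_{d-1}$, and $\cZ^{(1)},\cZ^{(2)}$ are the two functions used in \cite{CF26}. We write $\cB^Z$ for the tilt of a heart $\cB$ at slope zero with respect to a weak stability function $Z$.

\begin{theorem}[= Theorem~\ref{thm:main}]\label{intro:main}
Let $X\subset\PP^n$ be a closed subscheme of dimension $d$, and let $(a,b)\in\RR_{>0}\times\RR$ satisfy $a\geq\frac n\pi m(\iota)$. Then the recursion
\[
\cA_0=\Coh(X),\qquad \cA_k=(\cA_{k-1})^{\cZ^{(k)}}\quad(1\leq k\leq d-1)
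\]
is well defined: $\cZ^{(k)}$ is a weak stability function on $\cA_{k-1}$ with Harder--Narasimhan filtrations, and it has the support property with respect to $(e_0,\dots,e_k)$. Moreover,
\[
\cA^X_{a,b}=\cA_{d-1}.
\]
For $X=\PP^n$ this holds for all $a>0$.
\end{theorem}

The theorem covers the whole range in which \cite{CF26} proves existence. The heart may restrict for smaller $a$ as well. In dimension three we need no bound at all, and in general a bound independent of the equations of $X$ suffices.

\begin{theorem}[= Theorem~\ref{thm:range}]\label{intro:range}
Suppose that $\cA^X_{a,b}$ is the heart of a bounded $t$-structure.
\begin{enumerate}
\item If $d=3$ and $(a,b)\in\QQ_{>0}\times\QQ$, then $\cA^X_{a,b}=\bigl(\Coh(X)^{\cZ^{(1)}}\bigr)^{\cZ^{(2)}}$.
\item If $a>\frac n\pi(d+2)^{d-1}$, then the conclusions of Theorem~\ref{intro:main} hold.
\end{enumerate}
\end{theorem}

We do not know whether the bound in (2) can be removed for $d\geq4$.

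Both theorems rest on a statement that does not mention Li's construction. We call a stability condition \emph{geometric} if all skyscraper sheaves are stable of phase one.

\begin{theorem}[= Corollary~\ref{cor:Li}]\label{intro:Li}
Let $X$ be a projective scheme of dimension $d$ with an ample and globally generated line bundle $\cO(1)$. Let $\sigma=(\cA,Z)$ be a geometric stability condition such that $\Im Z$ has discrete image and the Li condition
\begin{equation}\label{eq:Li}
\phi^-(E(1))<\phi^-(E)+1\qquad\text{for all }0\neq E\in\Db(X)
\end{equation}
holds. Put $h_{d-1}=\Im Z$ and $h_{k-1}(E)=h_k(E(1))-h_k(E)$. Then $\cA$ is obtained from $\Coh(X)$ by tilting successively at $-h_k+\ii h_{k-1}$ for $k=1,\dots,d-1$. In particular, two such stability conditions with the same central charge are equal.
\end{theorem}

Each tilt gives an inequality in the style of the weak BMT conjecture \cite[Conjecture~3.2.7]{BMT14}.

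\begin{corollary}[= Corollary~\ref{cor:BMT}]\label{intro:BMT}
In the setting of Theorem~\ref{intro:main} or Theorem~\ref{intro:range}, let $E\in\cA_{k-1}$ be $\cZ^{(k)}$-semistable with $g_k(E)=0<g_{k-1}(E)$. If $k\leq d-2$, then $g_{k+1}(E)<0$. If $k=d-1$, then
\[
e_d(E)<\frac{a^2}{2!}e_{d-2}(E)-\frac{a^4}{4!}e_{d-4}(E)+\cdots.
\]
\end{corollary}

The case $k=2$, $d=3$ is the inequality of \cite{CF26}. It has since been sharpened in \cite{Rek26,OAI26}, and by Li--Liu--Perry--Zhao \cite{LLPZ26}, who prove a corrected strong BMT inequality on every smooth projective variety of dimension at least three. Our inequality for $k=2$ does not improve on theirs at large volume. Those results involve only $\ch_0,\dots,\ch_3$, so the main content of Corollary~\ref{intro:BMT} is the range $k\geq3$. As for hearts, \cite{LLL+} compares Li's construction with tilting on surfaces and threefolds, and Xu \cite{Xu26} finds limits of $\cA^X_{a,b}$ along certain rays in any dimension. We know of no earlier description of $\cA^X_{a,b}$ itself by tilting when $d\geq4$.

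The proof in \cite{CF26} compares $\cA^X_{a,b}$ with the classical first tilt by restricting to a surface. We keep the idea of cutting by divisors, but in higher dimension the intermediate hearts have to be constructed. We therefore work downwards. We show that a heart satisfying the Li condition is the tilt of a heart which again satisfies it, and which contains the sheaves of one more dimension. After $d-1$ steps we reach $\Coh(X)$. To obtain the functions \eqref{eq:gk} we need the Li condition for a high power of the polarization. We arrange this on a finite cover of $X$, using multiplication maps in the spirit of \cite{BMS16,Li26}, and then descend.

\section{Tilting under the Li condition}\label{sec:tilting}

In this section we prove Theorem~\ref{intro:Li}, together with a variant in which differences are replaced by derivatives (Theorem~\ref{thm:tower}). We work over $\mathbb C$, all functors are derived, and stability conditions are locally finite. Let $X$ be a projective scheme of dimension $d\geq1$ with an ample and globally generated line bundle $\cO(1)$. We write $\Coh_{\leq q}$ and $\Coh_{<q}$ for the sheaves of dimension at most $q$ and less than $q$. The symbols $\cH^i$ and $\rD^{\leq i}$ refer to the standard $t$-structure.

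\subsection{Weighted hearts}
All hearts are hearts of bounded $t$-structures. For a heart $\cA$ we put $\cU=\rD^{\leq0}_{\cA}$ and $\cV=\rD^{\geq0}_{\cA}$, and we add a subscript when another heart is meant. The following notion is close to Li's reduced stability conditions \cite{Li25}.

\begin{definition}
A \emph{weighted heart} $(\cA,g)$ is a heart in $\Db(X)$ with a homomorphism $g\colon\mathrm K(\Db(X))\to\RR$ that is non-negative on $\cA$. We denote by $\cN\subset\cA$ the Serre subcategory on which $g$ vanishes.
\begin{enumerate}
\item It has \emph{level} $q\in\{1,\dots,d\}$ if $\Coh_{\leq q}\subset\cA$ and $\Coh_{\leq q}\cap\,\cN=\Coh_{<q}$.
\item It satisfies $\Li m$ if $\cU(-j)[1]\subset\cU$ and $\cN(-j)\subset\cU$ for $1\leq j\leq m$.
\end{enumerate}
\end{definition}

A heart of level $d$ contains $\Coh(X)$, hence equals it. If $\cA$ has level $q$ and $\dim\Supp E\leq q$, then $\cH^i_{\cA}(E)=\cH^i(E)$ for all $i$.

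\begin{lemma}\label{lem:depth}
Let $q\geq0$ and $B\in\Db(X)$. Suppose that $\Hom(G,B[i])=0$ for all $G\in\Coh_{\leq q}$ and $i<0$. Then $\mathcal Ext^i(G,B)=0$ for the same $G$ and $i$. Moreover, $\Hom(G,B[i])=0$ for all $G\in\Coh_{\leq q+1}$ and $i<-1$.
\end{lemma}

\begin{proof}
If $\mathcal Ext^i(G,B)$ is the lowest nonzero $\mathcal Ext$ sheaf, then $\Hom(G(-j),B[i])\neq0$ for $j\gg0$. This gives the first claim.

For the second we may assume that $G$ is pure of dimension $q+1$. Given a closed point $x$, choose a section $s$ of some $\cO(j)$ that vanishes at $x$ and at no associated point of $G$. The cokernel of $s\colon G(-j)\hookrightarrow G$ lies in $\Coh_{\leq q}$. By the first claim, $s\colon\mathcal Ext^i(G,B)\to\mathcal Ext^i(G,B)(j)$ is onto for $i<-1$. These sheaves therefore vanish at $x$ by Nakayama's lemma.
\end{proof}

If a heart $\cA$ contains $\Coh_{\leq q}$ for some $q\geq0$, we obtain
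\begin{equation}\label{eq:amp}
\Coh_{\leq q+1}[1]\subset\cU,\qquad \rD^{\leq-d}\subset\cU\subset\rD^{\leq0},\qquad\Coh(X)\subset\cV .
\end{equation}
The first two inclusions follow by applying Lemma~\ref{lem:depth} repeatedly. The third holds because the top cohomology sheaf of a complex maps onto a skyscraper sheaf, and the last follows from the third.

\begin{lemma}\label{lem:top}
If $(\cA,Z)$ is a geometric stability condition, then $(\cA,\Im Z)$ has level $1$. It satisfies $\Li m$ if $\phi^-(E(j))<\phi^-(E)+1$ for all $E\neq0$ and $1\leq j\leq m$.
\end{lemma}

\begin{proof}
Let $B\in\cA$ be stable and $G\in\Coh_{\leq1}$. If $B$ is not a skyscraper sheaf, then $\Hom(\cO_x,B[i])=0$ for all $x$ and $i\leq0$. Lemma~\ref{lem:depth} applied to $B[1]$ gives $\Hom(G,B[i])=0$ for $i<0$. This vanishing also holds when $B$ is a skyscraper sheaf. Hence $G\in\cU$, and $G\in\cA$ by \eqref{eq:amp}.

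A one-dimensional sheaf has an infinite descending chain of subsheaves, so it cannot lie in the finite length category $\cN=\cP(1)$. The last claim follows from $\cU=\cP(0,\infty)$.
\end{proof}

Recall that $Z=-g+\ii\ell$ is a \emph{weak stability function} on a heart $\cB$ if $\ell\geq0$ on $\cB$, and $g\geq0$ on the objects with $\ell=0$. The slope is $\nu=g/\ell$, with $\nu=+\infty$ when $\ell=0$. An object $E$ is semistable if $\nu(S)\leq\nu(E/S)$ for all $0\neq S\subsetneq E$. When Harder--Narasimhan (HN) filtrations exist, we set
\[
\cB^Z=\bigl\langle\{\nu^+\leq0\}[1],\ \{\nu^->0\}\bigr\rangle .
\]
The \emph{support property} with respect to $(e_0,\dots,e_k)$ means that $\max_{i\leq k}|e_i(E)|\leq c\,|Z(E)|$ for a constant $c$ and all semistable $E$.

\begin{definition}\label{def:pred}
Let $(\cA,g)$ have level $q$, let $(\cB,\ell)$ have level $q+1$, and suppose that $\cA\subset\langle\cB[1],\cB\rangle$. Then $\cT=\cB\cap\cA$ and $\cF=\cB\cap\cA[-1]$ form a torsion pair in $\cB$ whose tilt is $\cA$. We call $(\cB,\ell)$ a \emph{predecessor} of $(\cA,g)$ if the following hold.
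\begin{enumerate}
\item[(P1)] Every nonzero object of $\cF$ has $\ell>0$.
\item[(P2)] Every object of $\cT$ with $g=0$ lies in $\Coh_{<q}$.
\item[(P3)] Each bounded subset of $\RR^2$ contains only finitely many values of $(\ell,g)$ on $\cT\cup\cF$.
\end{enumerate}
A \emph{tower} is a sequence of weighted hearts $(\cA_k,g_k)$ of level $d-k$, for $0\leq k\leq d-1$, each a predecessor of the next. It is \emph{supported} if there is a constant $c$ with
\[
\max_{i\leq k}|g_i(E)|\leq c\,\bigl(|g_{k-1}(E)|+|g_k(E)|\bigr)
\]
for all $k\geq1$ and all $E\in\cA_{k-1}$ that lie in $\cA_k$ or in $\cA_k[-1]$.
\end{definition}

\begin{proposition}\label{prop:HN}
If $(\cB,\ell)$ is a predecessor of $(\cA,g)$, then $Z=-g+\ii\ell$ is a weak stability function on $\cB$ with HN filtrations, and $\cA=\cB^Z$. The objects of $\cB$ with $Z=0$ are those of $\Coh_{<q}$.
\end{proposition}

\begin{proof}
An object of $\cB$ with $\ell=0$ lies in $\cT$ by (P1), so it has $g\geq0$. The last assertion then follows from (P2). We next prove two finiteness statements for $E\in\cB$.

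(a) \emph{For each $c\in\RR$, the function $Z$ takes finitely many values on the subobjects $S\subset E$ with $g(S)\geq c$.} The torsion parts satisfy $S_\cT\subset E_\cT$ and $E_\cT/S_\cT\in\cT$, so $0\leq g(S_\cT)\leq g(E_\cT)$. Hence $c-g(E_\cT)\leq g(S/S_\cT)\leq0$. On both $S_\cT$ and $S/S_\cT$ we have $0\leq\ell\leq\ell(E)$. Now apply (P3).

(b) \emph{$E$ has a largest subobject with $Z=0$.} Let $\DD=\mathrm R\mathcal Hom(-,\omega_X^\bullet)$. Let $\xi$ be the generic point of a subvariety $V$ of dimension $q$. By Lemma~\ref{lem:depth}, the complex
\[
\mathrm R\mathcal Hom(\cO_V,E)_\xi=\mathrm R\!\Hom\bigl((\DD E)_\xi,k(\xi)[q]\bigr)
\]
has no negative cohomology. Thus $(\DD E)_\xi$ lies in degrees $\leq-q$. It follows that $E^\flat=\DD\tau_{>-q}\DD E$ is supported in dimension less than $q$. For $T\in\Coh_{<q}$ the complex $\DD T$ lies in degrees $>-q$, so every map $T\to E$ factors through $E^\flat$. It then factors through $\cH^0_{\cB}(E^\flat)\in\Coh_{<q}$, whose image in $E$ is the required subobject.

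The usual polygon argument now applies. For $t\in\RR$, the function $g-t\ell$ attains a maximum on the subobjects of $E$ by (a), and the maximizers are closed under sums. Choose one with $\ell$ maximal, and enlarge it by applying (b) to the quotient. This gives the largest maximizer $E_t$. Quotients of $E_t$ have $g\geq t\ell$, and nonzero subobjects of $E/E_t$ have $g<t\ell$. Consequently $E_t\subset E_{t'}$ for $t>t'$, with equality if $Z(E_t)=Z(E_{t'})$. Also $g(E_t)\geq\min\{0,g(E)\}$, so by (a) there are finitely many distinct $E_t$. We have $\ell(E_t)=0$ for $t\gg0$ and $E_t=E$ for $t\ll0$, and the jump at $t$ is semistable of slope $t$. So the $E_t$ form an HN filtration.

Finally, nonzero objects of $\cT$ have $\nu>0$ by (P2), and nonzero objects of $\cF$ have $\nu\leq0$ by (P1). Hence $\cT\subset\{\nu^->0\}$ and $\cF\subset\{\nu^+\leq0\}$, and the two torsion pairs agree.
\end{proof}

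\subsection{Koszul bundles}
Fix $M\geq1$ and choose $d+1$ sections of $\cO(M)$ without common zeros. They define a vector bundle $Q=\cO^{d+1}/\cO(-M)$ of rank $d$. Put $K_i=\bigwedge^iQ$ for $0\leq i\leq d$. These bundles are globally generated. We have $K_0=\cO$, $K_d=\cO(M)$ and $K_i^\vee=K_{d-i}(-M)$, and there are exact sequences
\begin{equation}\label{eq:koszul}
0\to K_{i-1}(-M)\to\cO^{\binom{d+1}i}\to K_i\to0\qquad(1\leq i\leq d).
\end{equation}
For $1\leq i\leq d$ put $c_i=(i-1)!\,(d-i)!/d!$, and let $\eta=\sum_{i=1}^dc_i\rk K_i=\sum_{i=1}^d1/i$. Define
\[
B_0(y)=\prod_{j=1}^d\Bigl(1-\frac yj\Bigr),\qquad
B_i(y)=c_i\,y\prod_{j=1}^{i-1}\Bigl(1+\frac yj\Bigr)\prod_{j=1}^{d-i}\Bigl(1-\frac yj\Bigr).
\]

\begin{lemma}\label{lem:interp}
For every $y\in\ZZ$ we have $[\cO(My)]=\sum_{i=0}^dB_i(y)[K_i]$ in the Grothendieck group of vector bundles on $X$.
\end{lemma}

\begin{proof}
Everything is pulled back from $\PP^d$, where $M=1$ and the $K_i=\Omega^{d-i}(d-i+1)$ form Beilinson's basis. Bott's formula gives $\chi(K_j(i-d-1))=(-1)^{d-i}\delta_{ij}$. So the coefficient of $[K_i]$ in $[\cO(y)]$ is $(-1)^{d-i}\binom{y+i-1}d=B_i(y)$.
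\end{proof}

In particular, for a homomorphism $g$ and an object $E$ there is a polynomial $p_E$ of degree at most $d$ with $p_E(j)=g(E(j))$ for $j\in\ZZ$. We set
\[
\Delta g(E)=p_E(1)-p_E(0),\qquad\partial g(E)=p_E'(0).
\]
Write $K_i^+=K_i$ and $K_i^-=K_i^\vee$. Lemma~\ref{lem:interp} and its dual give
\begin{align}
p_E(\pm My)&=\sum_{i=0}^dB_i(y)\,g(E\otimes K_i^\pm),\label{eq:interp}\\
\pm M\,\partial g(E)&=\sum_{i=1}^dc_i\,g(E\otimes K_i^\pm)-\eta\,g(E).\label{eq:deriv}
\end{align}
What matters is that the $c_i$ are positive. This use of \eqref{eq:deriv} was suggested by the positive functionals on cohomology tables of Eisenbud and Schreyer \cite{ES09}.

\begin{lemma}\label{lem:amp}
Let $(\cA,g)$ be a weighted heart satisfying $\Li M$, and let $0\leq i\leq d$.
\begin{enumerate}
\item $\cU\otimes K_i\subset\cU$, $\ \cV\otimes K_i\subset\cV[1]$ and $\cV\otimes K_i^\vee\subset\cV$. This applies in particular to $K_d=\cO(M)$.
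\item For either sign, if $E$ and $E(\pm M)$ lie in $\cA$, then $E\otimes K_i^\pm\in\cA$.
\item If $E\in\cN$, then $\cH^0_{\cA}(E\otimes K_i)\in\cN$ and $g(E\otimes K_i)\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inclusion in (1) follows from \eqref{eq:koszul} by induction on $i$. Since $K_i^\vee=K_{d-i}(-M)$, we also get $\cU\otimes K_i^\vee[1]\subset\cU$. The other two inclusions follow by adjunction. Part (2) follows from (1) and $E\otimes K_i^\pm=E(\pm M)\otimes K_{d-i}^\mp$.

In (3) we may take $i\geq1$. We have $E(-M)\in\cU$, so $E\otimes K_{i-1}(-M)\in\cU$. By \eqref{eq:koszul}, $\cH^0_{\cA}(E\otimes K_i)$ is a quotient of a sum of copies of $E$. By (1), the only other cohomology object is in degree $-1$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $(\cA,g)$ have level $q$ and satisfy $\Li1$. Then $\{E\in\cN:g(E(1))=0\}$ is a Serre subcategory of $\cA$, and it equals $\Coh_{<q}$.
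\end{lemma}

\begin{proof}
Call this category $\cN_0$ and take $M=1$. It is a Serre subcategory by Lemma~\ref{lem:amp}(3), and it contains $\Coh_{<q}$.

Let $E\in\cN_0$. By the same lemma, $B=\cH^{-1}_{\cA}(E(1))$ lies in $\cN$, so $B(-1)[1]\in\cU[1]$. The canonical map $B[1]\to E(1)$ therefore vanishes, as one sees by twisting it by $\cO(-1)$. Hence $B=0$ and $E(1)\in\cA$. Now $E\otimes Q\in\cA$ by Lemma~\ref{lem:amp}(2), and $E(-1)\in\cU\cap\cV$. So
\[
0\to E(-1)\to E^{d+1}\to E\otimes Q\to0
\]
is exact in $\cA$, and $E(-1)\in\cN_0$.

It follows that if all $\cH^i_{\cA}(F)$ lie in $\cN_0$, the same is true for the cone of $s\colon F(-1)\to F$, for any section $s$ of $\cO(1)$. Suppose that $\dim\Supp E\geq q$. Cutting $E$ by general sections in this way, we reach such an $F$ with support of dimension exactly $q$. Then some $\cH^i(F)=\cH^i_{\cA}(F)$ is a $q$-dimensional sheaf in $\cN$, a contradiction. So $\dim\Supp E<q$, and $E$ is a sheaf.
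\end{proof}

\begin{lemma}\label{lem:sign}
Let $(\cA,g)$ have level $q$, let $0\neq R\in\cA$, and let $j\geq1$.
\begin{enumerate}
\item Assume $\Li1$. If $R(1)\in\cA[1]$, then $\Delta g(R)<0$.
\item Assume $\Li{(d+2)j}$. If $R(j)\in\cA[1]$, then $\partial g(R)<0$. If $R(-j)\in\cA[-1]$, then $\partial g(R)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case a twist of $R$ lies outside $\cA$, so $R\notin\Coh_{<q}$. By Lemma~\ref{lem:kernel}, $p_R(0)$ and $p_R(1)$ are not both zero. This proves (1), where $p_R(1)\leq0\leq p_R(0)$.

For (2), take $M=(d+1)j$ and $\epsilon=1/(d+1)$, and suppose that $R(\mp j)\in\cA[\mp1]$. Since $\cV(M+j)\subset\cV[1]$ and $\cU(-M-j)[1]\subset\cU$, Lemma~\ref{lem:amp}(1) gives $R(\pm M)\in\cA$. Hence the numbers $u_i=g(R\otimes K_i^\pm)$ are non-negative. They are not all zero, by \eqref{eq:interp}. Put $\Sigma=\sum_{i\geq1}c_iu_i$. For $i\geq1$ we have $B_i(-\epsilon)\geq-\epsilon c_iB_0(-\epsilon)$, so
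\[
0\geq p_R(\mp j)=\sum_{i=0}^dB_i(-\epsilon)u_i\geq B_0(-\epsilon)\,(u_0-\epsilon\Sigma).
\]
Thus $u_0\leq\epsilon\Sigma$, which forces $\Sigma>0$. As $\eta\leq d$, equation \eqref{eq:deriv} gives $\pm M\,\partial g(R)\geq(1-\epsilon\eta)\Sigma>0$.
\end{proof}

\subsection{Undoing the tilts}
We call $g$ \emph{$\Delta$-discrete} if its image is discrete. We call it \emph{$\partial$-discrete} if, for each $j\geq0$, the $j$-th derivatives of the polynomials $p_E$ form a discrete subgroup of $\RR[t]_{\leq d}$. For $\delta\in\{\Delta,\partial\}$, if $g$ is $\delta$-discrete then so is $\delta g$. The next proposition is the main step of the paper.

\begin{proposition}\label{prop:step}
Let $(\cA,g)$ have level $q<d$, let $g$ be $\delta$-discrete, and put $\ell=\delta g$. If $\delta=\Delta$, assume $\Li1$ and put $m=1$. If $\delta=\partial$, assume $\Li{(d+2)m}$ for some $m\geq1$. Then $(\cA,g)$ has a predecessor $(\cB,\ell)$ satisfying $\Li m$. If $\delta=\partial$, then for any norm on $\RR[t]_{\leq d}$ there is a constant $c$ with
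\begin{equation}\label{eq:support}
\|p_E\|\leq c\,(|g(E)|+|\ell(E)|)\qquad\text{for all }E\in\cT\cup\cF .
\end{equation}
\end{proposition}

\begin{proof}
We use the bundles $K_i$ for $M=1$. Put $K=\cO(1)$ and $\kappa=1$ if $\delta=\Delta$. Put $K=\bigoplus_{i\geq1}K_i^{\oplus d!c_i}$ and $\kappa=d!$ if $\delta=\partial$. For a map $u\colon\cO^{\rk K}\to K$ with cone $W$, equation \eqref{eq:deriv} and Lemma~\ref{lem:amp}(1) give
\begin{equation}\label{eq:W}
g(E\otimes W)=\kappa\,\ell(E),\qquad\cU\otimes W\subset\cU,\qquad\cV\otimes W\subset\cV[1].
\end{equation}
The support of $E\otimes W$ is $\Supp E\cap\{\det u=0\}$, and $\det K$ is ample. Given a sheaf $G$, we can choose $u$ invertible at the associated points of $G$, and we then call $W$ \emph{adapted} to $G$. In that case $G\otimes W$ is a sheaf of dimension $\dim G-1$, or zero if $\dim G=0$.

Since $\cO(1)$ is a summand of $K$, Lemmas~\ref{lem:amp}(3) and \ref{lem:kernel} show that
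\begin{equation}\label{eq:null}
E\in\cN\ \text{ and }\ \ell(E)\geq0\quad\Longrightarrow\quad E\in\Coh_{<q}.
\end{equation}
Define
\begin{align*}
\cS&=\{E\in\cA:\text{every nonzero quotient of $E$ has }\ell<0\},\\
\cT&=\{E\in\cA:\text{every subobject of $E$ has }\ell\geq0\}.
\end{align*}

\emph{Step 1: $\Coh_{\leq q}\subset\cT$.} Let $S$ be a subobject in $\cA$ of $G\in\Coh_{\leq q}$, and let $W$ be adapted to $G$. By \eqref{eq:W} applied to $G/S$, the object $\cH^{-1}_{\cA}(S\otimes W)$ embeds in $\cH^{-1}_{\cA}(G\otimes W)=0$. So $S\otimes W\in\cA$ and $\ell(S)\geq0$.

\smallskip
\emph{Step 2: $(\cS,\cT)$ is a torsion pair in $\cA$.} Clearly $\Hom(\cS,\cT)=0$. Fix $E\in\cA$. For $S\subset E$, the object $\cH^{-1}_{\cA}(S\otimes K_i)$ embeds in $\cH^{-1}_{\cA}(E\otimes K_i)$. Hence
\[
0\leq g(S)\leq g(E),\qquad g(S\otimes K_i)\geq-g\bigl(\cH^{-1}_{\cA}(E\otimes K_i)\bigr).
\]
So $\ell(S)$ is bounded below. If $\delta=\partial$ and $\ell(S)\leq0$, then \eqref{eq:deriv} bounds every $g(S\otimes K_i)$, and \eqref{eq:interp} bounds $p_S$. In both cases, discreteness shows that $(\ell,g)$ takes finitely many values on the subobjects with $\ell\leq0$.

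Choose $S\subset E$ with $\ell(S)$ minimal and, subject to this, with $g(S)$ minimal. A quotient of $S$ with $\ell\geq0$ then has $g=0$, so it lies in $\Coh_{<q}$ by \eqref{eq:null}. We remove these quotients as follows. Recall that $S\in\rD^{\leq0}$.

Suppose that $\dim\cH^0(S)\geq q$. Then $\cH^0(S)$ has a quotient sheaf $G$ of dimension exactly $q$. By Step~1, the image in $\cA$ of $S\to G$ has $\ell\geq0$, so it lies in $\Coh_{<q}$. The surjection of sheaves $\cH^0(S)\to G$ factors through this image, which is absurd. Hence $\cH^0(S)\in\Coh_{<q}$.

By Lemma~\ref{lem:kernel}, the cokernel in $\cA$ of $S\to\cH^0(S)$ is a sheaf. It is zero, because a map from $\cH^0(S)$ to a sheaf vanishes if it vanishes on $S$. Thus $S_0=\tau_{\leq-1}S$ is a subobject of $S$ with the same $\ell$ and $g$. Its quotients with $\ell\geq0$ are again sheaves, but $S_0$ has no nonzero map to a sheaf. So $S_0\in\cS$. By the minimality of $\ell(S_0)$, we have $E/S_0\in\cT$.

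We can now define the heart $\cB=\langle\cT,\cS[-1]\rangle$, so that $\cF=\cS[-1]$ and
\[
\cU_{\cB}=\{E\in\cU[-1]:\cH^1_{\cA}(E)\in\cS\}.
\]
By construction $(\cB,\ell)$ is a weighted heart, (P1) holds, and $\cN_{\cB}\subset\cT$. Property (P2) follows from \eqref{eq:null}.

\smallskip
\emph{Step 3: $(\cB,\ell)$ satisfies $\Li m$.} Both $\cU_{\cB}[1]$ and $\cN_{\cB}$ lie in $\cU$. So it suffices to prove
\begin{equation}\label{eq:UB}
\cU(-j)\subset\cU_{\cB}\qquad(1\leq j\leq m).
\end{equation}
Let $E\in\cU$, so that $E(-j)[1]\in\cU$. Let $R$ be a nonzero quotient of $\cH^1_{\cA}(E(-j))$. The cone of $E(-j)[1]\to R$ lies in $\cU[1]$. Twisting by $\cO(j)$ shows that $R(j)\in\cU[1]$, hence $R(j)\in\cA[1]$ by Lemma~\ref{lem:amp}(1). Lemma~\ref{lem:sign} gives $\ell(R)<0$, which proves \eqref{eq:UB}.

\smallskip
\emph{Step 4: $(\cB,\ell)$ has level $q+1$.} Let $G\in\Coh_{\leq q+1}$ and let $W$ be adapted to $G$. By \eqref{eq:W}, $\ell(G)=0$ if and only if $\dim G\leq q$. By Step~1 and \eqref{eq:amp}, we have $G\in\cV_{\cB}$ and $G[1]\in\cU$. It remains to show that the torsion-free quotient $R\in\cT$ of $\cH^1_{\cA}(G)$ is zero.

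Both $G\otimes W[1]$ and the cone of $G[1]\to R$ lie in $\cU[1]$. So \eqref{eq:W} gives $P\coloneqq R\otimes W[-1]\in\cA$. From $0\leq g(P)=-\kappa\,\ell(R)\leq0$ we get $P\in\cN$ and $R\in\cN_{\cB}$. By Step~3, Lemma~\ref{lem:amp}(3) applies to $\cB$ as well as to $\cA$, so
\[
0\geq g(P(1))=-\kappa\,\ell(R(1))\geq0 .
\]
Lemma~\ref{lem:kernel} now gives $P\in\Coh_{<q}$. Therefore $\dim\Supp R\leq q$, and $R$ is a sheaf. The map $G[1]\to R$ is then zero, and so $R=0$.

\smallskip
\emph{Step 5: finiteness.} For $\delta=\Delta$, property (P3) is immediate. For $\delta=\partial$, it follows from \eqref{eq:support} and discreteness. To prove \eqref{eq:support}, it is enough to show that $\cT(1)\subset\cA$ and $\cS(-1)\subset\cA$. Indeed, for the relevant sign the numbers $g(E\otimes K_i^\pm)$ are then non-negative by Lemma~\ref{lem:amp}(2). Equation \eqref{eq:deriv} bounds them by a multiple of $g(E)+|\ell(E)|$, and \eqref{eq:interp} bounds $p_E$.

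By \eqref{eq:UB} and adjunction, $\cV_{\cB}(1)\subset\cV$. This gives $\cT(1)\subset\cA$. Now let $E\in\cS$ and $R=\cH^1_{\cA}(E(-1))$. As in Step~3, $R'=R(1)[-1]$ lies in $\cA$. Let $I$ be the image of the canonical map $E\to R'$. Since $\cV(-1)\subset\cV$, the object $\cH^0_{\cA}(I(-1))$ embeds in $\cH^0_{\cA}(R'(-1))=0$. So $I(-1)\in\cA[-1]$. If $I\neq0$, then $\ell(I)>0$ by Lemma~\ref{lem:sign}, contradicting $E\in\cS$. Hence the canonical map is zero, so $R=0$ and $E(-1)\in\cA$.
\end{proof}

\begin{theorem}\label{thm:tower}
Let $(\cA,g)$ be a weighted heart of level $1$.
\begin{enumerate}
\item If $g$ is $\Delta$-discrete and $\Li1$ holds, there is a tower $(\cA_k,\Delta^{d-1-k}g)$ with $\cA_{d-1}=\cA$.
\item If $g$ is $\partial$-discrete and $\Li{(d+2)^{d-1}m}$ holds, there is a supported tower $(\cA_k,\partial^{d-1-k}g)$ with $\cA_{d-1}=\cA$, all of whose members satisfy $\Li m$.
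\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:step} $d-1$ times. In (2), put $g_k=\partial^{d-1-k}g$. The numbers $g_i(E)$ with $i\leq k$ are derivatives at zero of the polynomial attached to $g_k$ and $E$. So the tower is supported by \eqref{eq:support}.
\end{proof}

\begin{corollary}\label{cor:Li}
Let $(\cA,Z)$ be a geometric stability condition satisfying \eqref{eq:Li}, such that $\Im Z$ has discrete image. Put $h_k=\Delta^{d-1-k}\Im Z$. Then $\cA$ is obtained from $\Coh(X)$ by tilting successively at $-h_k+\ii h_{k-1}$ for $k=1,\dots,d-1$. In particular, $\Im Z$ determines $\cA$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:top}, Theorem~\ref{thm:tower}(1) and Proposition~\ref{prop:HN}.
\end{proof}

\section{Subschemes of projective space}\label{sec:Pn}

We now prove Theorems~\ref{intro:main} and \ref{intro:range}. From here on, $\iota\colon X\hookrightarrow\PP^n$ is a closed subscheme of dimension $d\geq1$, and $g_k$ is given by \eqref{eq:gk}. Note that $\partial g_k=g_{k-1}$.

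\begin{definition}[{\cite[Definition~2.10]{CF26}}]\label{def:m}
Let $m(\iota)$ be the least $m\geq0$ for which there is an exact sequence of coherent sheaves
\begin{equation}\label{eq:res}
0\to F_n\to F_{n-1}\to\cdots\to F_1\to\cO_{\PP^n}\to\iota_*\cO_X\to0
\end{equation}
in which each $F_i$ with $i<n$ is a direct sum of line bundles $\cO(-t)$ with $t\leq im$. In particular, $m(\iota)=0$ for $X=\PP^n$.
\end{definition}

\subsection{Covers by $C^n$}
Let $C$ be an elliptic curve with origin $o$. Let $\rho\colon C^n\to\PP^n$ be the quotient by $(\ZZ/2)^n\rtimes\mathfrak S_n$, and put $\Theta=\rho^*\cO(1)$. We collect the known facts that we need.

\begin{theorem}[\cite{Liu21,LMPSZ,Li26,LLL+,CF26}]\label{thm:known}
There is a continuous family of geometric stability conditions $\tau_{a,b}$ on $C^n$, for $(a,b)\in\RR_{>0}\times\RR$, with central charge $-\int e^{-(b+\ii a)\Theta}\ch$ and with the following properties.
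\begin{enumerate}
\item $E$ is $\sigma^{\PP^n}_{a,b}$-semistable of phase $\phi$ if and only if $\rho^*E$ is $\tau_{a,b}$-semistable of phase $\phi$.
\item $|\phi^\pm(E\otimes\Theta^j)-\phi^\pm(E)|\leq\frac{n|j|}{\pi a}$ for all $E\neq0$ and $j\in\ZZ$.
\item Let $[N]$ be multiplication by $N\geq1$. Then $E$ is $\tau_{a,b}$-semistable of phase $\phi$ if and only if $[N]^*E$ is $\tau_{N^2a,N^2b}$-semistable of phase $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the notation of \cite{CF26}, $\tau_{a,b}=\sigma^{(n)}_{2a,2b}$. The continuous extension to real parameters is in \cite{LLL+}. Part (1) is the construction of $\sigma^{\PP^n}_{a,b}$; see \cite[Theorem~6.3]{Li26} and \cite[Theorem~5.6]{LLL+}. For rational parameters, (2) is \cite[Theorem~2.4 and the proof of Corollary~2.9]{CF26}, and it extends by continuity.

For (3), recall that a numerical stability condition on $C^n$ is determined by its central charge and the phase of the skyscraper sheaves \cite[Theorem~1.1]{LMPSZ}. So $\tau_{N^2a,N^2b}$ is invariant under translations. It therefore descends along the \'etale Galois cover $[N]$ by \cite{Pol07,MMS09}. The result has $N^{2n}$ times the central charge of $\tau_{a,b}$, and its skyscraper sheaves have phase one. By uniqueness it has the same slicing as $\tau_{a,b}$.
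\end{proof}

For $N\geq1$ put $f=\rho\circ[N]$. This finite flat map is the quotient of $C^n$ by
\[
\Gamma=C[N]^n\rtimes\bigl((\ZZ/2)^n\rtimes\mathfrak S_n\bigr),
\]
and $f^*\cO(1)=\Theta^{N^2}$ because $\Theta$ is symmetric. Let $\iota'\colon X'\hookrightarrow C^n$ be the scheme-theoretic preimage of $X$, polarized by $\Theta$. We also write $f$ for the map $X'\to X$. Put $\tau=\tau_{N^2a,N^2b}$, with heart $\cA_\tau$ and central charge $Z_\tau$, and set
\[
\cA'=\{E\in\Db(X'):\iota'_*E\in\cA_\tau\},\qquad g'=\Im Z_\tau\circ\iota'_* .
\]

\begin{lemma}\label{lem:cover}
Assume that $a\geq\frac n\pi m(\iota)$ and $1\leq m<\pi N^2a/n$. Then $(\cA',g')$ is a weighted heart of level $1$ satisfying $\Li m$, and $g'$ is $\partial$-discrete.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:top} and Theorem~\ref{thm:known}(2), $(\cA_\tau,\Im Z_\tau)$ has level $1$ and satisfies $\Li m$. Both properties pass to $\cA'$ once it is a heart with $\iota'_*$ exact. By \cite[Theorem~2.1.7]{Pol07}, this is the case if tensoring with $\iota'_*\cO_{X'}$ preserves the aisle $\cU_\tau$.

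We check this as in \cite[Theorem~2.11]{CF26}. Let $E\in\cU_\tau$. By the pullback of \eqref{eq:res}, $E\otimes\iota'_*\cO_{X'}$ is an iterated extension of $E$, of objects $E\otimes\Theta^{-N^2t}[i]$ with $t\leq i\,m(\iota)$, and of $E\otimes f^*F_n[n]$. The last lies in $\rD^{\leq-n}\subset\cU_\tau$ by \eqref{eq:amp}. For $t\geq0$, the twist by $\Theta^{-N^2t}$ lowers $\phi^-$ by at most $\frac{nt}{\pi a}\leq i$. For $t<0$, it preserves $\cU_\tau$ by Lemma~\ref{lem:amp}(1). So all these objects lie in $\cU_\tau$.

Finally, the polynomials attached to $g'$ are
\begin{equation}\label{eq:disc}
p_E(t)=\sum_{j=1}^n\frac{\Im(t-N^2b+\ii N^2a)^j}{j!}\ \Theta^j\ch_{n-j}(\iota'_*E).
\end{equation}
The intersection numbers lie in $\frac1{n!}\ZZ$, and the $j$-th polynomial has degree exactly $j-1$. After differentiating any number of times, the nonzero polynomials are still linearly independent. So $g'$ is $\partial$-discrete.
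\end{proof}

\subsection{Descent}
Descent of stability conditions along $\rho$ is due to Li \cite{Li26}; see also \cite{Che26}. We need a version for hearts on $X'$.

Call a prime divisor $D\subset C^n$ a \emph{mirror} if it is fixed pointwise by some $s\neq1$ in $\Gamma$. Such an $s$ is an involution whose linear part is a reflection. Hence $D$ is a fibre of one of the maps $h\colon C^n\to C$ given by $x_i$, or by $x_i\pm x_j$ with $i\neq j$. For each such $h$ put $L_h=h^*\cO_C(3o)$. These finitely many line bundles are globally generated and do not depend on $N$.

We say that $X$ is \emph{in general position} if none of its associated points lies on the branch divisor of $\rho$. Since $[N]$ is \'etale and $f$ is flat, every mirror then meets $X'$ in a Cartier divisor.

\begin{proposition}\label{prop:descent}
Let $X$ be in general position. Let $\cB'$ be a $\Gamma$-invariant heart in $\Db(X')$ with $\cU_{\cB'}\otimes L_h\subset\cU_{\cB'}$ for all $h$. Then $\{E\in\Db(X):f^*E\in\cB'\}$ is a heart, for which $f^*$ is $t$-exact.
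\end{proposition}

\begin{proof}
The functor $f^*$ is fully faithful from $\Db(X)$ to the equivariant category $\Db_\Gamma(X')$, with right adjoint $f_*^\Gamma$. Moreover, $\Db_\Gamma(X')$ is the category of $\Gamma$-linearized objects of $\Db(X')$ by \cite[Theorem~7.1]{Ela14}. For $E\in\Db(X)$, the truncation triangle
\[
F\to f^*E\to R,\qquad F\in\cU_{\cB'},\quad R\in\cV_{\cB'}[-1],
\]
is functorial, so it lifts to $\Db_\Gamma(X')$. It suffices to show that $f^*f_*^\Gamma F\to F$ is an isomorphism, since the whole triangle then comes from $X$.

Let $D=h^{-1}(c)$ be a mirror fixed by $s$, and let $\jmath\colon D\cap X'\hookrightarrow X'$ be the inclusion. Choose a reduced divisor in $|3o|$ containing $c$, and let $\widetilde D\in|L_h|$ be its preimage. Then $\cO_D$ is a summand of $\cO_{\widetilde D}$. So $\Hom(\jmath^*F,\jmath^*R[-1])$ is a summand of the middle term of the exact sequence
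\[
\Hom(F,R[-1])\to\Hom\bigl(F,R\otimes\iota'^*\cO_{\widetilde D}[-1]\bigr)\to\Hom(F\otimes L_h,R).
\]
The outer terms vanish, and hence $\Hom(\jmath^*F,\jmath^*R[-1])=0$.

The involution $s$ splits $\jmath^*F$ and $\jmath^*R$ into invariant and anti-invariant parts, and it acts trivially on $\jmath^*f^*E$. So the anti-invariant parts of $\jmath^*F$ and $\jmath^*R[-1]$ are isomorphic. By the vanishing just proved, they are zero. Tor-independent base change now shows that $s$ acts trivially on $(\iota'_*F)|_D$.

The quotient $C^n/\Gamma$ is smooth. By the Chevalley--Shephard--Todd theorem, the stabilizer of a point $y$ is generated by elements that fix a mirror through $y$. So it acts trivially on the cohomology of the derived fibre of $\iota'_*F$ at $y$. An equivariant perfect complex with this property at every point is pulled back from the quotient \cite[Theorem~1.3]{Nev08}. Thus $f^*f_*^\Gamma\iota'_*F\to\iota'_*F$ is an isomorphism. By flat base change this map is the pushforward of $f^*f_*^\Gamma F\to F$, and $\iota'_*$ is conservative.
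\end{proof}

\begin{theorem}\label{thm:main}
Let $(a,b)\in\RR_{>0}\times\RR$ with $a\geq\frac n\pi m(\iota)$. Then there is a supported tower $(\cA_k,g_k)$ on $X$ with $\cA_{d-1}=\cA^X_{a,b}$. Consequently $\cA_0=\Coh(X)$ and $\cA_k=(\cA_{k-1})^{\cZ^{(k)}}$, where $\cZ^{(k)}$ is a weak stability function with HN filtrations and with the support property with respect to $(e_0,\dots,e_k)$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Proposition~\ref{prop:HN}. For the support property, note that a semistable object lies in $\cA_k$ or $\cA_k[-1]$, and that $(g_0,\dots,g_k)$ is an invertible linear function of $(e_0,\dots,e_k)$.

Assume first that $X$ is in general position. For each $h$, choose an exact sequence of vector bundles on $C^n$
\[
0\to P_d\to P_{d-1}\to\cdots\to P_0\to L_h\to0
\]
in which $P_0$ is trivial and $P_1,\dots,P_{d-1}$ are sums of line bundles $\Theta^{-t}$ with $t\geq1$. Let $m\geq1$ bound all the exponents $t$ that occur. It does not depend on $N$. By \eqref{eq:amp}, if a weighted heart on $X'$ of any level satisfies $\Li m$, then its aisle is preserved by every $L_h$.

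Now choose $N$ with $\pi N^2a/n>(d+2)^{d-1}m$. Lemma~\ref{lem:cover} and Theorem~\ref{thm:tower}(2) give a supported tower $(\cA'_k,g'_k)$ on $X'$ that ends in $(\cA',g')$ and whose members satisfy $\Li m$. The group $\Gamma$ preserves the numerical class of $\Theta$, so it preserves each $g'_k=\partial^{d-1-k}g'$. By Proposition~\ref{prop:HN} these functions determine the hearts $\cA'_k$, which are therefore $\Gamma$-invariant. So Proposition~\ref{prop:descent} gives hearts
\[
\cA_k=\{E\in\Db(X):f^*E\in\cA'_k\}.
\]

The functor $f^*$ is conservative and preserves the dimension of supports. It is exact for these hearts and for the standard ones. Since $\iota'_*f^*=f^*\iota_*$ and $f^*\cO(1)=\Theta^{N^2}$, each $g'_k\circ f^*$ is a positive multiple of $g_k$. Hence all the conditions in Definition~\ref{def:pred} descend, and $(\cA_k,g_k)$ is a supported tower. By Theorem~\ref{thm:known}(1) and (3), we have $\cA_{d-1}=\cA^X_{a,b}$.

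This proves the theorem for $X=\PP^n$ and every $a>0$. In particular, $\cA^{\PP^n}_{a,b}$ is an iterated tilt of $\Coh(\PP^n)$ at numerical functions, so it is invariant under $\mathrm{PGL}_{n+1}$. For arbitrary $X$ we may therefore compose $\iota$ with a general projective transformation. This puts $X$ in general position and changes none of $\cA^X_{a,b}$, $g_k$ and $m(\iota)$.
\end{proof}

\subsection{Smaller volume}
For threefolds, the tower on $\PP^n$ can take over the role that hyperplane sections play in \cite[Proposition~3.3]{CF26}. It is available for every $a>0$.

\begin{theorem}\label{thm:range}
Suppose that $\cA^X_{a,b}$ is a heart.
\begin{enumerate}
\item If $d=3$ and $(a,b)\in\QQ_{>0}\times\QQ$, then $\cZ^{(2)}$ is a weak stability function with HN filtrations on $\Coh(X)^{\cZ^{(1)}}$, and $\cA^X_{a,b}=\bigl(\Coh(X)^{\cZ^{(1)}}\bigr)^{\cZ^{(2)}}$.
\item If $a>\frac n\pi(d+2)^{d-1}$, then the conclusions of Theorem~\ref{thm:main} hold.
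\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cA=\cA^X_{a,b}$. The functor $\rho^*\iota_*$ is conservative and exact from $\cA$ to the heart of $\tau_{a,b}$. By Lemma~\ref{lem:top} and Theorem~\ref{thm:known}(2), $(\cA,g_{d-1})$ has level $1$ and satisfies $\Li m$ for $m<\pi a/n$. The function $g_{d-1}$ is $\partial$-discrete, as in \eqref{eq:disc}. So (2) follows from Theorem~\ref{thm:tower}(2).

For (1), let $\cA_1=\Coh(X)^{\cZ^{(1)}}$ be the classical tilt at slope stability. Then $(\cA_1,g_1)$ has level $2$. By Proposition~\ref{prop:HN}, it suffices to show that it is a predecessor of $(\cA,g_2)$. Property (P3) holds because $a$ and $b$ are rational.

Let $\cB_0,\cB_1,\cB_2=\cA^{\PP^n}_{a,b}$ be the last three hearts of the tower on $\PP^n$. Their weights, composed with $\iota_*$, are $g_0,g_1,g_2$, and we denote them by the same letters. The heart $\cB_0$ has level $3$, so $\iota_*\colon\Coh(X)\to\cB_0$ is exact.

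Let $E\in\cA$. Then $\iota_*E\in\langle\cB_1[1],\cB_1\rangle$. Taking cohomology with respect to $\cB_0$, we see that $E$ lies in degrees $[-2,0]$ and that
\begin{equation}\label{eq:ends}
\iota_*\cH^0(E)\in\cB_1,\qquad\iota_*\cH^{-2}(E)[1]\in\cB_1 .
\end{equation}
So the slope $g_1/g_0$ is positive on all nonzero quotient sheaves of $\cH^0(E)$, and non-positive on all nonzero subsheaves of $\cH^{-2}(E)$. This says that $\cA\subset\langle\cA_1[1],\cA_1\rangle$.

For (P1), let $E\in\cF=\cA_1\cap\cA[-1]$ have $g_1(E)=0$, and put $V=\cH^{-1}(E)$. The subobject $V[1]\subset E$ lies in $\cF$ and has $g_1=0$. Applying \eqref{eq:ends} to $V[2]\in\cA$ gives $\iota_*V[1]\in\cB_1\cap\cB_2[-1]$. So $V=0$ by (P1) on $\PP^n$. Then $E$ is a sheaf in $\cA_1$ with $g_1=0$, hence of dimension at most one. It lies in both $\cA$ and $\cA[-1]$, so it is zero.

For (P2), let $E\in\cA_1\cap\cA$ have $g_2(E)=0$. In $\cB_2$ there is an exact sequence
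\[
0\to F[1]\to\iota_*E\to T\to0\qquad\text{with }F,T\in\cB_1 .
\]
Since $g_2(T)=0$, property (P2) on $\PP^n$ shows that $T$ is a sheaf of finite length. Thus $g_1(F)=-g_1(E)\leq0$, and $F=0$ by (P1) on $\PP^n$. So $E$ is a sheaf of finite length.
\end{proof}

\subsection{BMT-type inequalities}

\begin{corollary}\label{cor:BMT}
In the setting of Theorem~\ref{thm:main} or Theorem~\ref{thm:range}, let $1\leq k\leq d-1$. Let $E\in\cA_{k-1}$ be $\cZ^{(k)}$-semistable with $g_k(E)=0<g_{k-1}(E)$. Then
\[
g_{k+1}(E)<0\quad\text{if }k\leq d-2,\qquad\qquad
\sum_{j\geq0}\frac{(-a^2)^j}{(2j)!}\,e_{d-2j}(E)<0\quad\text{if }k=d-1.
\]
\end{corollary}

\begin{proof}
The object $E[1]$ lies in $\cA_k$ and has $g_k=0$. If $k\leq d-2$, Proposition~\ref{prop:HN} gives $g_{k+1}(E[1])\geq0$. Equality would make $E[1]$ a sheaf of dimension less than $d-k-1$, contradicting $g_{k-1}(E)>0$. If $k=d-1$, then $\iota_*E[1]$ is $\sigma^{\PP^n}_{a,b}$-semistable of phase one. Hence $\Re Z^X_{a,b}(E)>0$, which is the stated inequality.
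\end{proof}

For example, on $\PP^4$ and for every $a>0$, a $\cZ^{(3)}$-semistable object of slope zero in the double-tilted heart satisfies
\[
\ch_4^{bH}<\frac{a^2}2H^2\ch_2^{bH}-\frac{a^4}{24}H^4\ch_0 .
\]

\end{document}
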